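\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\oo}{\mathbf{o}}
\DeclareMathOperator{\diam}{diam}

\title[Mixing and spectral decomposition]{Mixing and spectral decomposition for N-expansive homeomorphisms with the shadowing property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \emph{Mathematics Subject Classification}: Primary 37B65; Secondary 37B05, 37B10.}
\keywords{$n$-expansive, shadowing, mixing, chain recurrent class, limit shadowing.}

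\begin{document}

\begin{abstract}
For each $n\geq2$ we construct a topologically mixing homeomorphism of a continuum that has the shadowing property and is $n$-expansive but not $(n-1)$-expansive. This answers a question of Carvalho and Cordeiro. We prove that a non-empty compact metric space is the space of chain recurrent classes of an $n$-expansive homeomorphism with shadowing if and only if its $n$-th derived set is empty, and we solve the same problem for finite and countable expansivity. On locally connected spaces, transitivity and shadowing force a $3$-expansive homeomorphism to be expansive. Finally, shadowing implies limit shadowing for finite expansive homeomorphisms, but not for countably expansive ones.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

An expansive homeomorphism of a compact metric space with the shadowing property has finitely many chain recurrent classes, and on each of them it is transitive and has the shadowing property (see \cite{AH}). This paper determines what becomes of that decomposition under the following weakenings of expansivity, the first of which is due to Morales \cite{Mor}.

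\begin{definition}
Let $f$ be a homeomorphism of a compact metric space $(X,d)$ and put
$$\Gamma(x,c)=\{y\in X\,;\ d(f^k(x),f^k(y))\leq c\text{ for all }k\in\Z\}.$$
We call $f$ \emph{$n$-expansive}, \emph{finite expansive} or \emph{countably expansive} if, for some constant $c>0$, all the sets $\Gamma(x,c)$ have at most $n$ points, are finite, or are countable, respectively. \emph{Expansive} means $1$-expansive.
\end{definition}

The first main theorem of Carvalho and Cordeiro \cite{CC} gives an $n$-expansive homeomorphism with shadowing that is not $(n-1)$-expansive and has infinitely many chain recurrent classes. It is obtained by adding isolated periodic orbits to an expansive system, so it is expansive on every class. They asked whether a topologically mixing $n$-expansive homeomorphism can fail to be expansive \cite[Question 1]{CC}.

Later results restricted the possible examples. Artigue, Carvalho, Cordeiro and Vieitez proved that a transitive countably expansive homeomorphism with shadowing is expansive on its set of transitive points, and is expansive when the space is a surface \cite{ACCV}. Kawaguchi \cite[Example 4.1]{K2} found a mixing, entropy expansive homeomorphism with shadowing on a totally disconnected space, but it is not even countably expansive. Our first result answers the question for every $n$, with the shadowing property, and on a connected space.

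\begin{mainthm}\label{mixing}
For every $n\geq2$ there is a topologically mixing homeomorphism with the shadowing property that is $n$-expansive and not $(n-1)$-expansive. Its phase space can be taken to be a Cantor set or a one-dimensional continuum.
\end{mainthm}

We next ask how many classes there can be and how they can accumulate. Both are recorded by the quotient space $\Cl(f)$ of chain recurrent classes. Under shadowing it is finite for asymptotic variants of expansivity (see \cite{DP} and its references). The examples in \cite{CC} and \cite{ACCV} have countably many classes. With no expansivity assumption, Kawaguchi \cite[Section 6]{K1} used nested subshifts of finite type to obtain uncountably many classes, only countably many of which inherit the shadowing property. We find all the possibilities. Here $K^{(0)}=K$, and $K^{(n+1)}$ is the set of accumulation points of $K^{(n)}$.

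\begin{mainthm}\label{classes}
Let $K$ be a non-empty compact metric space and $n\geq1$. Among the homeomorphisms $f$ with the shadowing property and with $\Cl(f)$ homeomorphic to $K$, there is
\begin{enumerate}
\item an $n$-expansive one if and only if $K^{(n)}=\emptyset$;
\item a finite expansive one if and only if $K$ is countable;
\item a countably expansive one if and only if $K$ is totally disconnected.
\end{enumerate}
In \textup{(1)} and \textup{(2)}, every such $f$ is transitive and has the shadowing property on each class, and $f$ can be chosen topologically mixing on each class. In \textup{(1)}, for $n\geq2$, one can also require that the restriction of $f$ to some class is not $(n-1)$-expansive.
\end{mainthm}

The case $n=1$ is the classical finiteness theorem. Taking for $K$ a convergent sequence recovers the first main theorem of \cite{CC}.

For manifolds, a negative answer to Question 1 in the presence of shadowing was suggested in \cite{CC}, and the surface case follows from \cite{ACCV}. We obtain it in all dimensions when $n\leq3$. So for these $n$ the continuum in Theorem \ref{mixing} cannot be locally connected.

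\begin{mainthm}\label{rigid}
A $3$-expansive homeomorphism with the shadowing property is expansive on each locally connected chain recurrent class. In particular, a transitive $3$-expansive homeomorphism of a compact manifold with the shadowing property is expansive.
\end{mainthm}

Our argument does not decide the remaining cases.

\begin{question}
Is Theorem \ref{rigid} true for $n$-expansive homeomorphisms with $n\geq4$?
\end{question}

The last result removes the uniform bound $n$ from the other two main theorems of \cite{CC}.

\begin{mainthm}\label{limit}
Let $f$ be a finite expansive homeomorphism with the shadowing property. Then:
\begin{enumerate}
\item each $x\in X$ admits $\eps_x>0$ with $W^s_{\eps_x}(f^m(x))\subset W^s(f^m(x))$ for all $m\in\Z$;
\item $f$ has the limit shadowing property;
\item if $f$ is topologically mixing, it has the two-sided limit shadowing property.
\end{enumerate}
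\end{mainthm}

Items (1) and (2) can fail for countably expansive homeomorphisms (Remark \ref{countable}). Without shadowing, (1) can fail for $2$-expansive ones. The example in Remark \ref{conjecture} shows this, which settles Question 3 of \cite{CC}, and it also disproves Conjecture 4.3 there.

Section \ref{defs} collects definitions and two elementary lemmas. Theorems \ref{mixing}, \ref{classes}, \ref{rigid} and \ref{limit} are proved in Sections \ref{smixing}, \ref{sclasses}, \ref{srigid} and \ref{slimit}, respectively.

\section{Definitions}\label{defs}

All spaces are compact and metric, $f\colon X\to X$ is a homeomorphism, and $\sigma$ denotes the shift on any space of sequences.

\begin{definition}
A finite or infinite sequence $(x_k)$ is a \emph{$\delta$-pseudo-orbit} if $d(f(x_k),x_{k+1})<\delta$ for all $k$. It is \emph{$\eps$-shadowed} by $y$ if $d(f^k(y),x_k)<\eps$ for all $k$. The \emph{shadowing property} holds if to each $\eps>0$ corresponds a $\delta>0$ for which all $\delta$-pseudo-orbits are $\eps$-shadowed.
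\end{definition}

By compactness it is enough to consider finite pseudo-orbits. In that form we also use the definition for continuous surjections.

\begin{definition}
The \emph{limit shadowing property} holds if, whenever $d(f(x_k),x_{k+1})\to0$ as $k\to\infty$, some $y$ satisfies $d(f^k(y),x_k)\to0$ as $k\to\infty$. The \emph{two-sided limit shadowing property} is the same statement for sequences indexed by $\Z$, with both limits taken as $|k|\to\infty$.
\end{definition}

\begin{definition}
The map $f$ is \emph{transitive} if for all non-empty open $U,V$ we have $f^k(U)\cap V\neq\emptyset$ for some $k\geq1$. It is \emph{topologically mixing} if this holds for all large $k$.
\end{definition}

\begin{definition}
Write $x\sim y$ if for every $\delta>0$ there are $\delta$-pseudo-orbits, with at least one step, from $x$ to $y$ and from $y$ to $x$. This is a closed equivalence relation on the compact set $\{x\,;\ x\sim x\}$. Its classes are the \emph{chain recurrent classes}, and $\Cl(f)$ is the quotient space.
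\end{definition}

We use the following standard facts (see \cite{Ak}). Each class is compact and invariant, and any two of its points are joined by $\delta$-pseudo-orbits inside it, for every $\delta>0$. Every $\omega$-limit set lies in one class. The space $\Cl(f)$ is compact, metrizable and totally disconnected. The classes contained in a given open subset of $X$ form an open subset of $\Cl(f)$.

\begin{definition}
The \emph{stable set} and the \emph{$\eps$-stable set} of $x$ are
\begin{align*}
W^s(x)&=\{y\,;\ d(f^k(x),f^k(y))\to0\text{ as }k\to\infty\},\\
W^s_\eps(x)&=\{y\,;\ d(f^k(x),f^k(y))\leq\eps\text{ for all }k\geq0\}.
\end{align*}
The sets $W^u(x)$ and $W^u_\eps(x)$ are the corresponding sets for $f^{-1}$.
\end{definition}

A \emph{factor map} is a continuous surjection intertwining two maps. The next lemma is a form of the known fact that shadowing and mixing pass to inverse limits with surjective bonding maps (see \cite[Section 2]{K2}).

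\begin{lemma}\label{approx}
Let $\pi_m\colon(X,f)\to(X_m,g_m)$ be factor maps, and suppose that the supremum of the diameters of the fibers of $\pi_m$ tends to $0$. If every $g_m$ has the shadowing property, so does $f$. If every $g_m$ is topologically mixing, so is $f$.
\end{lemma}

\begin{proof}
Given $\eps>0$, compactness provides $m$ and $\eta>0$ such that $d(\pi_m(x),\pi_m(y))<\eta$ implies $d(x,y)<\eps$. For small $\delta$, the image of a finite $\delta$-pseudo-orbit is $\eta$-shadowed by a point of $X_m$. Any preimage of that point $\eps$-shadows the original pseudo-orbit. Also, every $\eps$-ball of $X$ contains the full preimage of an $\eta$-ball of $X_m$, which gives the second assertion.
\end{proof}

\begin{lemma}\label{fibers}
Let $\pi$ be a factor map from $f$ to a homeomorphism $g$.
\begin{enumerate}
\item If $g$ is expansive, there is $c>0$ with $\Gamma(x,c)\subset\pi^{-1}(\pi(x))$ for all $x$.
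\item If all fibers have diameter at most $\eps$, then $\pi^{-1}(\pi(x))\subset\Gamma(x,\eps)$ for all $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) follows from the uniform continuity of $\pi$. Item (2) holds because $f$ permutes the fibers.
\end{proof}

\section{Proof of Theorem \ref{mixing}}\label{smixing}

In \cite{CC}, each orbit in a sequence of periodic orbits receives $n-1$ isolated copies. We instead copy the whole unstable set of each orbit, in such a way that the copies can be reached from the rest of the space. The device is a sequence of finite automata, that is, right-resolving presentations of a full shift in the sense of \cite{LM}. The $k$-th automaton remembers a label for as long as its input repeats a given word of length $k$.

Fix $n\geq1$; the value $n=1$ is used only in Section \ref{sclasses}. Let $q=n+3$ and let $D=\{0,\dots,q-1\}$ be the set of digits. For $k\geq1$ consider the word $w_k=w_k(0)\cdots w_k(k-1)=1^{k-1}2$ and the set of states
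$$A_k=\{*\}\cup\big(\{3,\dots,n+1\}\times\Z/k\Z\big).$$
A digit $e\in D$ acts on $s\in A_k$ by
$$s\cdot e=\begin{cases}(e,0),&3\leq e\leq n+1,\\
(j,r+1),&s=(j,r)\text{ and }e=w_k(r),\\
*,&\text{otherwise.}\end{cases}$$
Digits act on $A_1\times\dots\times A_m$ coordinatewise. Let $Q_m$ be the set of states in this product that can be reached from $\oo=(*,\dots,*)$ by reading a word. Thus $Q_0$ is a point, and forgetting the last coordinate maps $Q_{m+1}$ onto $Q_m$. The digits $0$ and $q-1$ send every state to $\oo$. Hence the graph on $Q_m$ with an edge from $s$ to $s\cdot e$ for each pair $(s,e)$ is strongly connected and has a loop.

A \emph{run} in $Q_m$ over a sequence of digits $x=(x_i)_{i<p}$ is a sequence $(s_i)_{i\leq p}$ in $Q_m$ with $s_{i+1}=s_i\cdot x_i$. Runs over bi-infinite sequences are defined in the same way. A run over a left tail of $x$ extends uniquely to a run over $x$. We say that $x$ has \emph{type $k$} if one of its left tails is $\cdots w_kw_kw_k$. A sequence has at most one type.

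\begin{lemma}\label{runs}
If $x$ has type $k$ for some $k\leq m$, there are exactly $n$ runs in $Q_m$ over $x$. Otherwise there is exactly one.
\end{lemma}

\begin{proof}
A digit outside $\{1,2\}$ acts on $Q_m$ as a constant map. If such digits occur arbitrarily far to the left, there is exactly one run, and $x$ has no type.

In the remaining case we pass to a left tail and assume that all digits lie in $\{1,2\}$. These digits fix $*$, so the constant sequence $\oo$ is a run. In any other run, some coordinate $k\leq m$ differs from $*$ at some time, and therefore at all earlier times. This forces $x$ to have type $k$. At those times the $k$-th coordinate is $(j,r_i)$, where $j$ is constant and $r_i$ is determined by the positions of the digit $2$. The other coordinates equal $*$, because the type is unique. So there are at most $n-1$ further runs, one for each $j$.

If $x$ has type $k\leq m$, all these runs do lie in $Q_m$. Indeed, start at $\oo$ and read $j$, then $w_k$, then the first $r$ letters of $w_k$. The resulting state has $(j,r)$ in coordinate $k$. It has $*$ in every coordinate $l\neq k$, since $w_k$ is not a prefix of $w_lw_l\cdots$.
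\end{proof}

For the Cantor set example we use
$$Y_m=\{(x,s)\in D^\Z\times Q_m^\Z\,;\ s_{i+1}=s_i\cdot x_i\text{ for all }i\}.$$
For the connected example we use solenoids in the sense of Williams \cite{Wil}. Let $R_m$ be the bouquet of circles obtained from $Q_m\times[0,1]$ by collapsing $Q_m\times\{0,1\}$ to a vertex. Give it the path metric in which each circle has length $1$. Define $g_m\colon R_m\to R_m$ by
$$g_m\Big(s,\frac{e+t}{q}\Big)=(s\cdot e,t),\qquad e\in D,\ t\in[0,1].$$
This map is well defined, $q$-Lipschitz and onto, and $g_0$ is multiplication by $q$ on $R_0=\R/\Z$. Let
$$Z_m=\{z\in R_m^\Z\,;\ z_{i+1}=g_m(z_i)\text{ for all }i\}.$$

Write $(X_m)$ for either of the sequences $(Y_m)$ and $(Z_m)$. The projections $Q_{m+1}\to Q_m$ induce continuous maps $X_{m+1}\to X_m$ commuting with the shift. They are onto. To see this, take a point of $X_m$, lift its coordinate of index $-l$, continue forward over the given point, and continue backward in any admissible way. The image of the result agrees with the given point at all indices $i\geq-l$. So the image of $X_{m+1}$ is dense, and it is compact.

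Let $Y$ and $Z$ be the two inverse limits. Write $X$ for either one, and $f$ for the homeomorphism induced by the shifts. The projections $X\to X_m$ are factor maps whose fibers have diameters tending uniformly to $0$. We verify the required properties in turn.

\medskip
\noindent(1) \emph{$f$ is topologically mixing.}
\smallskip

Each $Y_m$ is the edge shift of a strongly connected graph with a loop, so it is a mixing subshift of finite type. Every non-empty open subset of $R_m$ has an iterate containing one of the circles. The next iterate contains the circle of $\oo$, and all sufficiently late iterates equal $R_m$. So $g_m$ is mixing. Lemma \ref{approx}, applied to the maps $Z_m\to R_m$, $z\mapsto z_{-l}$, shows that $Z_m$ is mixing. The same lemma now applies to $X$.

\medskip
\noindent(2) \emph{$f$ has the shadowing property.}
\smallskip

Subshifts of finite type have the shadowing property \cite{AH}. As in (1), it remains to prove it for $g=g_m$. We use the following claim, which is a version of Wieler's second axiom \cite{Wie}:
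\begin{quote}
if $d(g(a),b)\leq r\leq1/q$, there is $a'$ with $d(a,a')\leq r/q$ and $g^2(a')=g(b)$.
\end{quote}
Let $\rho\colon R_m\to\R/\Z$ be the projection, and write $\rho(b)=q\rho(a)+u$ with $|u|\leq r$. Move from $a$ along a path of length $|u|/q$ to a point $a'$ with $\rho(a')=\rho(a)+u/q$, continuing into any circle if the vertex is met. Then $\rho(g(a'))=\rho(b)$ and $d(g(a'),b)\leq2r$. If $g(a')=b$ the claim holds. Otherwise these points are $(s,t)$ and $(s',t)$ with $s\neq s'$, and their distance is $2\min\{t,1-t\}$. So $t\leq1/q$ or $t\geq1-1/q$. They have the same image under $g$, because the digits $0$ and $q-1$ send every state to $\oo$. This proves the claim.

Let $a_0,\dots,a_N$ be a $\delta$-pseudo-orbit with $2\delta\leq1/q$. Start from $b_N=a_N$ and apply the claim with $r=2\delta$ to the pairs $(a_i,b_{i+1})$, for $i=N-1,\dots,0$. We obtain points $b_i$ with
$$d(a_i,b_i)\leq\delta\qquad\text{and}\qquad g^2(b_i)=g(b_{i+1}).$$
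Then $g^{i+1}(b_0)=g(b_i)$ is within $(q+1)\delta$ of $a_{i+1}$. Hence the pseudo-orbit is $(q+2)\delta$-shadowed by $b_0$.

\medskip
\noindent(3) \emph{$f$ is $n$-expansive.}
\smallskip

The fiber of $Y_m\to Y_0=D^\Z$ over $x$ is the set of runs over $x$. The fiber of $Z_m\to Z_0$ over the zero sequence is one point. Any other $(t_i)\in Z_0$ has $t_p\neq0$ for some $p$, so we may regard $t_i$ as a number in $(0,1)$ for all $i\leq p$. Its fiber is then in bijection with the runs over $(\lfloor qt_i\rfloor)_{i<p}$.

By Lemma \ref{runs}, all fibers of $X_m\to X_0$ have at most $n$ points. The same is true of $X\to X_0$, since $n+1$ distinct points of $X$ have distinct images in some $X_m$. The full shift $Y_0$ and the solenoid $Z_0$ are expansive, so Lemma \ref{fibers}(1) applies.

\medskip
\noindent(4) \emph{If $n\geq2$, then $f$ is not $(n-1)$-expansive.}
\smallskip

A periodic point of $X_0$ whose digits repeat $w_k$ has one preimage in $X_{k-1}$ and $n$ preimages in $X_k$. So some fiber of $X\to X_{k-1}$ has $n$ points. Given $\eps>0$, for large $k$ these points lie in a single set $\Gamma(x,\eps)$, by Lemma \ref{fibers}(2).

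\medskip
\noindent(5) \emph{$Y$ is a Cantor set and $Z$ is a one-dimensional continuum.}
\smallskip

The space $Y$ is totally disconnected. It is infinite and carries a mixing homeomorphism, so it has no isolated point. Inverse limits of continua of dimension at most one are again such continua. This applies to each $Z_m$ and then to $Z$, which has more than one point. \qed

\section{Chain recurrent classes}\label{sclasses}

The restrictions in Theorem \ref{classes} come from the fact that every class inherits the shadowing property. One point that is isolated in its set $\Gamma(x,c)$ is enough for this.

\begin{proposition}\label{inherit}
Let $f$ have the shadowing property, and let $C$ be a chain recurrent class containing a point $x$ with $\Gamma(x,r)=\{x\}$ for some $r>0$. Then $f|_C$ has the shadowing property and is transitive.
\end{proposition}

\begin{proof}
Fix $0<\eps\leq r$ and choose $\delta>0$ such that $2\delta$-pseudo-orbits are $\eps$-shadowed. Consider the compact shift-invariant set
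$$P=\{\xi\in C^\Z\,;\ d(f(\xi_i),\xi_{i+1})\leq\delta\text{ for all }i\}.$$
Some $\xi^*\in P$ has $\omega(\xi^*)=P$. To obtain it, take a countable dense subset of $P$ and list all central blocks of its elements, each infinitely often. Join consecutive blocks by $\delta$-pseudo-orbits in $C$, and put a backward orbit in front.

The compact $(\sigma\times f)$-invariant set
$$\{(\xi,z)\in P\times X\,;\ d(f^i(z),\xi_i)\leq\eps\text{ for all }i\}$$
projects onto $P$. By Zorn's lemma it contains a compact invariant set $M$ that is minimal among those projecting onto $P$. Choose $(\xi^*,z^*)\in M$. Its $\omega$-limit set projects onto $\omega(\xi^*)=P$, so it equals $M$. Therefore the projection of $M$ to $X$ is $\omega(z^*)$, which lies in a single class.

The orbit of $x$ is an element of $P$, and the only point that can be paired with it in $M$ is $x$. So that class is $C$. Thus every element of $P$ stays within $\eps$ of an orbit in $C$, and $f|_C$ has the shadowing property. Transitivity follows by shadowing pseudo-orbits that join two given points of $C$.
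\end{proof}

The examples need one standard lemma about subshifts.

\begin{lemma}\label{disjoint}
An infinite mixing subshift of finite type $\Sigma$ contains infinitely many pairwise disjoint infinite mixing subshifts of finite type.
\end{lemma}

\begin{proof}
It suffices to find two, and then to repeat the argument inside one of them. Since $\Sigma$ has periodic orbits of every large least period \cite{LM}, we can choose orbits $O_1,\dots,O_4$ with distinct prime periods. Let $E$ be the union of $O_1$, $O_2$, a heteroclinic orbit from $O_1$ to $O_2$, and one from $O_2$ to $O_1$. Define $E'$ in the same way from $O_3$ and $O_4$. These are disjoint subshifts.

Let $E_L$ consist of the sequences all of whose words of length $L$ occur in $E$, and define $E'_L$ likewise. For large $L$ these subshifts of finite type are disjoint and contained in $\Sigma$. The graph of words defining each of them is strongly connected and has closed paths of coprime lengths. So both are mixing. Having more than one point, they are infinite.
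\end{proof}

\begin{proof}[Proof of Theorem \ref{classes}]
\emph{Necessity.} In (3) there is nothing to prove, as $\Cl(f)$ is always totally disconnected. Let $f$ have the shadowing property and be finite expansive with constant $c$. Every point $x$ satisfies $\Gamma(x,r)=\{x\}$ for some $r>0$, so Proposition \ref{inherit} applies to every class $C$.

It follows that $C$ has an open neighborhood $U_C$ such that $\Gamma(y,c)$ meets $C$ whenever the orbit of $y$ lies in $U_C$. Indeed, replace each point of that orbit by a nearest point of $C$. If $U_C$ is small, the points move by less than $c/2$, and the resulting pseudo-orbit is $c/2$-shadowed in $C$.

Let $N(C)\subset\Cl(f)$ be the open set of classes contained in $U_C$. If the class of $y$ belongs to $N(C)$ for $l$ different classes $C$, then $\Gamma(y,c)$ has at least $l$ points. So each element of $\Cl(f)$ belongs to $N(C)$ for only finitely many $C$. Every $N(C)$ meets a fixed countable dense subset of $\Cl(f)$. Hence there are only countably many classes.

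Now let $c$ be an $n$-expansivity constant and suppose that $C_0\in\Cl(f)^{(n)}$. For $i=0,\dots,n-1$ choose
$$C_{i+1}\in\Cl(f)^{(n-i-1)}\cap N(C_0)\cap\dots\cap N(C_i)$$
different from $C_0,\dots,C_i$. This is possible because $N(C_0)\cap\dots\cap N(C_i)$ is a neighborhood of $C_i\in\Cl(f)^{(n-i)}$. Then $\Gamma(y,c)$ has at least $n+1$ points for $y\in C_n$, a contradiction.

\medskip
\emph{Sufficiency.} In all three cases $K$ is totally disconnected. Let $(Y,\sigma)$ be the Cantor system of Section \ref{smixing}, for the given $n$ in case (1) and for $n=1$ otherwise. Let $\pi\colon Y\to D^\Z$ be the projection and $\Sigma=\pi^{-1}(\{0,q-1\}^\Z)$. By Lemma \ref{runs}, $\pi$ conjugates $\Sigma$ to the full shift on two symbols.

Choose finite clopen partitions $\mathcal P_0,\mathcal P_1,\dots$ of $K$, each refining the previous one, with mesh tending to $0$. Mark one point in each cell, so that a point marked at level $m$ is also marked at level $m+1$.

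If $K$ is countable, we require the marked point to be the only point of largest Cantor--Bendixson rank in its cell. This can be arranged. In a non-empty clopen subset of $K$ the largest rank is attained, and at finitely many points. So the subset splits into clopen pieces containing exactly one of those points each. With this choice, marked points automatically stay marked.

For $u\in K$, let $t_m(u)$ be the marked point of the cell of $\mathcal P_m$ containing $u$. Then $t_m(u)\to u$. Call the points marked at level $0$ \emph{roots}. If $u$ is first marked at level $m+1$, call it a \emph{child} of $t_m(u)$. For any $u$, the point $t_{m+1}(u)$ either equals $t_m(u)$ or is a child of it.

We attach a compact invariant set $\Lambda_t\subset Y$ to each marked point $t$. For a root put $\Lambda_t=Y$. Inductively, use Lemma \ref{disjoint} to give the children of $t$ pairwise disjoint infinite mixing subshifts of finite type inside $\Lambda_t\cap\Sigma$. For any $u\in K$ the sets $\Lambda_{t_m(u)}$ decrease with $m$. Let $\Lambda_u$ be their intersection, which agrees with the previous definition when $u$ is marked. Put
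$$X=\{(u,y)\in K\times Y\,;\ y\in\Lambda_u\},\qquad f(u,y)=(u,\sigma(y)).$$
The set $X$ is compact, because each $t_m$ is locally constant.

The map $(u,y)\mapsto(t_m(u),y)$ is a factor map from $X$ onto a finite disjoint union of systems $\{t\}\times\Lambda_t$, each with the shadowing property. By Lemma \ref{approx}, $f$ has the shadowing property.

The mixing sets $\Lambda_{t_m(u)}$ converge to $\Lambda_u$ in the Hausdorff metric. Replacing the points of their pseudo-orbits by nearest points of $\Lambda_u$ shows that $\{u\}\times\Lambda_u$ lies in one class. On the other hand, for each $m$, a sufficiently fine pseudo-orbit stays over one cell of $\mathcal P_m$. So the classes are exactly the sets $\{u\}\times\Lambda_u$. The first coordinate induces a continuous bijection $\Cl(f)\to K$, which is a homeomorphism.

By Lemma \ref{fibers}(1), the expansivity assertions follow once we count the fibers of $(u,y)\mapsto(t_0(u),\pi(y))$. Fix a root $t$ and $x\in D^\Z$.

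Suppose first that $x\notin\{0,q-1\}^\Z$. Since $\Lambda_u\subset\Sigma$ whenever $u$ is not a root, the fiber over $(t,x)$ is $\{t\}\times\pi^{-1}(x)$. It has at most $n$ points.

Suppose now that $x\in\{0,q-1\}^\Z$, and let $y$ be its only preimage. The children of a point carry disjoint sets. So the marked points $u$ with $t_0(u)=t$ and $y\in\Lambda_u$ form one finite or infinite sequence $u_0=t,u_1,u_2,\dots$, in which each term is a child of the previous one. If an unmarked $u$ has $t_0(u)=t$ and $y\in\Lambda_u$, this sequence is infinite and converges to $u$. Hence the fiber is countable, which proves (3).

If $K$ is countable, a child has smaller rank than its parent. Then every line of descent is finite, and every point of $K$ is marked. So all fibers are finite and all classes are mixing, which proves (2). If $K^{(n)}=\emptyset$, the ranks belong to $\{0,\dots,n-1\}$, so the sequence has at most $n$ terms and $f$ is $n$-expansive. The class over a root is a copy of $Y$, which is not $(n-1)$-expansive when $n\geq2$.
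\end{proof}

\section{Local stable sets}\label{srigid}

We prove Theorem \ref{rigid} by constructing a continuous local product structure. The number $3$ enters only through the next lemma. If close orbits can fork both in the future and in the past, the two forks combine to give four close orbits.

\begin{lemma}\label{fork}
Let $f$ be transitive, with the shadowing property, and $3$-expansive with constant $c$. Put $r=c/2$. Then $f$ or $f^{-1}$ has the following property: for every $\eta>0$ there is $\delta>0$ such that
\begin{equation}\label{S}
y\in W^s_r(x)\ \text{ and }\ d(x,y)<\delta\quad\Longrightarrow\quad y\in W^s_\eta(x).
\end{equation}
\end{lemma}

\begin{proof}
Otherwise the property fails for both maps with a common $\eta$. Let $\alpha=\min\{\eta/2,c/4\}$, and choose $0<\delta\leq\eta$ such that $2\delta$-pseudo-orbits are $\alpha$-shadowed. There are points with $d(x_1,x_2)<\delta$, $d(y_1,y_2)<\delta$ and
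$$x_2\in W^s_r(x_1)\setminus W^s_\eta(x_1),\qquad y_2\in W^u_r(y_1)\setminus W^u_\eta(y_1).$$
Take a $\delta$-pseudo-orbit $p_0=y_1,p_1,\dots,p_L=x_1$ with $L\geq1$. For $i,j\in\{1,2\}$ define a $2\delta$-pseudo-orbit by
$$\xi^{ij}_k=\begin{cases}f^k(y_i),&k<0,\\ p_k,&0\leq k<L,\\ f^{k-L}(x_j),&k\geq L.\end{cases}$$
Any two of these four sequences are at most $r$ apart at all times, and more than $\eta\geq2\alpha$ apart at some time. So they are $\alpha$-shadowed by four distinct points whose orbits stay within $r+2\alpha\leq c$ of each other. This contradicts $3$-expansivity.
\end{proof}

We also need the uniform contraction of stable continua, which goes back to Kato \cite{Kato}.

\begin{lemma}\label{continua}
Let $f$ be finite expansive with constant $c$. For every $\eta>0$ there is $N$ such that $\diam f^k(L)<\eta$ for all $k\geq N$, all $x\in X$ and all continua $L\subset W^s_c(x)$. The same holds for $f^{-1}$.
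\end{lemma}

\begin{proof}
Otherwise there are $k_i\to\infty$ and continua $L_i\subset W^s_c(x_i)$ with $\diam f^{k_i}(L_i)\geq\eta$. Along a subsequence, $f^{k_i}(x_i)$ converges to a point $x$ and $f^{k_i}(L_i)$ converges in the Hausdorff metric. The limit is a continuum of diameter at least $\eta$ inside the finite set $\Gamma(x,c)$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
By Proposition \ref{inherit} we may restrict to the class. So assume that $X$ is locally connected and $f$ is transitive. Let $c$ and $r$ be as in Lemma \ref{fork}. Replacing $f$ by $f^{-1}$ if necessary, assume that \eqref{S} holds. Applying it at times far in the past gives
\begin{equation}\label{U}
y\in\Gamma(x,r)\ \text{ and }\ \liminf_{k\to\infty}d(f^{-k}(x),f^{-k}(y))=0\quad\Longrightarrow\quad x=y.
\end{equation}

Choose a point $p$ and $0<\eps\leq r/2$ with $\Gamma(p,\eps)=\{p\}$. By the shadowing property there is $\beta>0$ such that
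$$B(x,y)=W^u_\eps(x)\cap W^s_\eps(y)$$
is non-empty whenever $d(x,y)\leq\beta$. The relation $z\in B(x,y)$ is closed in $X^3$, and any $z,z'\in B(x,y)$ satisfy $z'\in\Gamma(z,r)$. Since $X$ is compact and locally connected, there is $\delta>0$ such that each pair in
$$V=\{(x,y)\,;\ d(x,y)<\delta\}$$
lies in a continuum of diameter at most $\beta$.

\medskip
\textbf{Step 1:} For each $(x,y)\in V$, some point of $B(x,y)$ is joined to $x$ by a continuum contained in $W^u_\eps(x)$.
\smallskip

Suppose first that $f^{-k_i}(x)\to p$ for some sequence $k_i\to\infty$. This use of transitive points follows \cite[Lemma 2.2]{ACCV}. If $z\in W^u_\eps(x)$, every accumulation point of $f^{-k_i}(z)$ lies in $\Gamma(p,\eps)$, so $f^{-k_i}(z)\to p$. By \eqref{U}, the set $B(x,y')$ is a single point whenever $d(x,y')\leq\beta$. As a function of $y'$, this point has a closed graph and is therefore continuous. It equals $x$ for $y'=x$. The image under this function of a continuum of diameter at most $\beta$ containing $x$ and $y$ is the required continuum.

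By transitivity such points $x$ are dense. The general case follows by approximating $x$ and taking a Hausdorff limit of continua.

\medskip
\textbf{Step 2:} The point in Step 1 is unique and depends continuously on $(x,y)\in V$.
\smallskip

By Lemma \ref{continua} any such point belongs to $W^u(x)$, so \eqref{U} gives uniqueness. Denote the point by $[x,y]$. Taking Hausdorff limits again shows that the graph of $[\cdot,\cdot]$ is closed in $V\times X$. As $X$ is compact, the map is continuous. Note that $[y,y]=y$.

\medskip
\textbf{Step 3:} $f$ is expansive.
\smallskip

Choose $0<\gamma\leq\eps$ such that any two points at distance at most $\gamma$ lie in a continuum of diameter less than $\delta$. Let $y\in\Gamma(x,\gamma)$, and let $J$ be such a continuum for $x$ and $y$. The point $[x,y]$ belongs to $\Gamma(x,\eps+\gamma)\cap W^u(x)$, so it equals $x$ by \eqref{U}. Hence $\{[x',y]\,;\ x'\in J\}$ is a continuum in $W^s_\eps(y)$ containing both $x$ and $y$.

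Given $\eta>0$, take $N$ from Lemma \ref{continua} and apply this conclusion to the pair $f^{-N}(x)$, $f^{-N}(y)$. We get $d(x,y)<\eta$. Since $\eta$ is arbitrary, $x=y$.
\end{proof}

\section{Proof of Theorem \ref{limit}}\label{slimit}

Let $f$ have the shadowing property and be finite expansive with constant $c$. The next two statements develop the argument of \cite[Proposition 4.4 and Remark 4.5]{CC}. Working with upper limits, rather than inside one local stable set, avoids the need for a bound that is uniform along an orbit.

\begin{lemma}\label{distal}
If $0<\limsup_{k\to\infty}d(f^k(y),f^k(z))<c/2$, then
$$\liminf_{k\to\infty}d(f^k(y),f^k(z))>0.$$
\end{lemma}

\begin{proof}
Write $d_k=d(f^k(y),f^k(z))$ and $4\alpha=\limsup d_k$. Choose $\delta$ such that $\delta$-pseudo-orbits are $\alpha$-shadowed. If $\liminf d_k=0$, there are times $b_1<a_1<b_2<a_2<\cdots$ with $d_{b_l}<\delta$, $d_{a_l}>2\alpha$, and $d_k<c/2$ for all $k\geq b_1$.

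Let $z_l$ be a point that $\alpha$-shadows the pseudo-orbit equal to $f^k(y)$ for $k<b_l$ and to $f^k(z)$ for $k\geq b_l$. Comparing at time $a_l$ shows that $z_l\neq z_{l'}$ for $l<l'$. All these points lie in $\Gamma(z_1,c/2+2\alpha)\subset\Gamma(z_1,c)$, which is finite. This is a contradiction.
\end{proof}

\begin{proposition}\label{values}
For any sequence $(x_k)_{k\geq0}$ in $X$, the function
$$\varphi(y)=\limsup_{k\to\infty}d(f^k(y),x_k)$$
takes only finitely many values smaller than $c/4$.
\end{proposition}

\begin{proof}
Suppose that $\varphi(y_1),\varphi(y_2),\dots$ are distinct and smaller than $c/4$. Then Lemma \ref{distal} applies to each pair $y_i,y_j$ with $i\neq j$. A diagonal argument gives $k_l\to\infty$ such that $f^{k_l}(y_j)$ converges to a point $z_j$ for every $j$. The points $z_j$ are distinct by the lemma, and all lie in $\Gamma(z_1,c)$. This is a contradiction.
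\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
(1) Apply Proposition \ref{values} to $x_k=f^k(x)$, and choose $0<\eps_x<c/4$ smaller than every positive value of $\varphi$. If $y\in W^s_{\eps_x}(f^m(x))$, then $\varphi(f^{-m}(y))\leq\eps_x$. So this value is $0$, which means that $y\in W^s(f^m(x))$.

(2) Suppose that $d(f(x_k),x_{k+1})\to0$. Shadowing the tails of $(x_k)$ shows that $\inf\varphi=0$. By Proposition \ref{values} the infimum is attained.

(3) This is the gluing argument of \cite[Section 5]{CC}. Suppose that $d(f(x_k),x_{k+1})\to0$ as $|k|\to\infty$. By (2), applied to $f^{-1}$ and to $f$, there are points $p_1$ and $p_2$ whose orbits are asymptotic to $(x_k)$ in the past and in the future, respectively. Let $\eps$ be the smaller of the constants given by (1) for $(f^{-1},p_1)$ and $(f,p_2)$. Choose $\delta$ such that $\delta$-pseudo-orbits are $\eps$-shadowed.

Mixing, applied to a finite cover by open sets of diameter less than $\delta$, gives $N\geq1$ and $z$ with
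$$d(f^{-N}(z),f^{-N}(p_1))<\delta\qquad\text{and}\qquad d(f^N(z),f^N(p_2))<\delta.$$
Follow the orbit of $p_1$ for $k<-N$, that of $z$ for $-N\leq k<N$, and that of $p_2$ for $k\geq N$. By (1), a point that $\eps$-shadows this pseudo-orbit lies in $W^u(p_1)\cap W^s(p_2)$. Its orbit is asymptotic to $(x_k)$ in both directions.
\end{proof}

\begin{remark}\label{countable}
Countable expansivity is not enough for (1) or (2). We use nested subshifts as in \cite[Section 6]{K1}. Let $S_m\subset\{0,1\}^\Z$ be the subshift of finite type in which distinct occurrences of $1$ are at distance at least $m$, and let $S_\infty=\bigcap_mS_m$. With $1/\infty=0$, put
$$X=\bigcup_{1\leq m\leq\infty}\{1/m\}\times S_m,\qquad f=\mathrm{id}\times\sigma.$$
This homeomorphism is countably expansive by Lemma \ref{fibers}. It has the shadowing property by Lemma \ref{approx}, applied to the maps $(1/m,x)\mapsto(1/\min\{m,l\},x)$.

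The fixed points $(1/m,0^\Z)$ show that (1) fails at $(0,0^\Z)$. For (2), let $e$ be the sequence with a single $1$, at position $0$. Concatenate the orbit segments from $(0,\sigma^{-l}(e))$ to $(0,\sigma^l(e))$, for $l=1,2,\dots$. The jumps tend to $0$, and the sequence visits $(0,e)$ infinitely often. An orbit asymptotic to it would lie in $\{0\}\times S_\infty$, where every orbit converges to $(0,0^\Z)$. So there is no such orbit.
\end{remark}

\begin{remark}\label{conjecture}
Conjecture 4.3 of \cite{CC} states that for an $n$-expansive homeomorphism every sufficiently small local stable set meets at most $n$ stable sets. Here is a $2$-expansive counterexample.

Choose integers $1\leq j_l\leq l$, for $l\geq1$, taking every positive value infinitely often. Let $x\in\{0,1\}^\Z$ be the indicator of $\bigcup_l[4^l,4^l+j_l)$, and obtain $x^j$ from $x$ by putting an extra $1$ at position $-j$. Let $H=\{0,1,\frac12,\frac13,\dots\}$. Let $h^j\in H^\Z$ equal $1/j$ at the positions $4^l$ with $j_l=j$, and $0$ elsewhere. Consider the shift on the closure $X$, in $\{0,1\}^\Z\times H^\Z$, of the union of $\{0,1\}^\Z\times\{0^\Z\}$ and the orbits of the points $y_j=(x^j,h^j)$.

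Each $1/j$ is isolated in $H$. So a point of $X$ with non-zero second coordinate lies in the orbit closure of one $y_j$. It is then a shift either of $y_j$ or of $(\mathbf 1_{[0,j)},\frac1j\mathbf 1_{\{0\}})$. All these points have different first coordinates, since $x$ has infinitely many $1$'s and is not eventually periodic. Hence $X\to\{0,1\}^\Z$ is at most two-to-one, and the shift on $X$ is $2$-expansive by Lemma \ref{fibers}.

For every $\eps>0$, the set $W^s_\eps((x,0^\Z))$ contains $y_j$ for all large $j$. The points $(x,0^\Z),y_1,y_2,\dots$ lie in pairwise different stable sets. So the conjecture is false, and item (1) of Theorem \ref{limit} can fail without the shadowing property.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ak} E. Akin, \emph{The General Topology of Dynamical Systems}, Graduate Studies in Mathematics 1, Amer. Math. Soc., 1993.

\bibitem{AH} N. Aoki and K. Hiraide, \emph{Topological Theory of Dynamical Systems}, North-Holland Mathematical Library 52, North-Holland, 1994.

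\bibitem{ACCV} A. Artigue, B. Carvalho, W. Cordeiro and J. Vieitez, \emph{Countably and entropy expansive homeomorphisms with the shadowing property}, Proc. Amer. Math. Soc. 150 (2022), 3369--3378; arXiv:1906.08831.

\bibitem{CC} B. Carvalho and W. Cordeiro, \emph{N-expansive homeomorphisms with the shadowing property}, J. Differential Equations 261 (2016), 3734--3755. Numbering refers to arXiv:1604.00704.

\bibitem{DP} P. K. Das and M. B. Prajapati, \emph{Variants of expansivity, shadowing and spectral decomposition}, arXiv:2611.19977.

\bibitem{Kato} H. Kato, \emph{Continuum-wise expansive homeomorphisms}, Canad. J. Math. 45 (1993), 576--598.

\bibitem{K1} N. Kawaguchi, \emph{On $C^0$-genericity of distributional chaos}, arXiv:2011.05641.

\bibitem{K2} N. Kawaguchi, \emph{Some results on shadowing and local entropy properties of dynamical systems}, arXiv:2309.13290.

\bibitem{LM} D. Lind and B. Marcus, \emph{An Introduction to Symbolic Dynamics and Coding}, Cambridge University Press, 1995.

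\bibitem{Mor} C. A. Morales, \emph{A generalization of expansivity}, Discrete Contin. Dyn. Syst. 32 (2012), 293--301.

\bibitem{Wie} S. Wieler, \emph{Smale spaces via inverse limits}, Ergodic Theory Dynam. Systems 34 (2014), 2066--2092.

\bibitem{Wil} R. F. Williams, \emph{One-dimensional non-wandering sets}, Topology 6 (1967), 473--487.

\end{thebibliography}

\end{document}
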